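\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cR{\mathcal{R}}
\def\cE{\mathcal{E}}
\def\om{\omega}
\def\al{\alpha}
\def\si{\sigma}
\def\de{\delta}
\def\la{\lambda}
\def\vp{\varphi}
\def\ep{\varepsilon}
\def\nd{\noindent}

\newenvironment{demo}{\nd{\bf Proof: }}{\hfill $\diamond$ \medskip}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}

\begin{document}
\sloppy
\title{Energy functions for gradient-like diffeomorphisms on 3-manifolds and for their iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Morse-Smale diffeomorphism $f$ of a closed orientable 3-manifold, let $\cE(f)$ be the set of integers $j\geq 1$ such that $f^j$ has a self-indexing energy function. The position of the invariant manifolds decides whether $\cE(f)$ is empty. We find all the non-empty sets which occur: on every manifold, they are exactly the cofinite sets which are closed under taking multiples. In our examples the other iterates have no energy function at all. Hence the existence of an energy function is not determined by the embedding of the stable and unstable manifolds. We also prove that the almost tame embedding of the one-dimensional separatrices is necessary and sufficient for a class of gradient-like diffeomorphisms which contains all those with one source and no closed heteroclinic curve.
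\end{abstract}

\nd {\it Mathematics Subject Classification:} 37B25, 37D15, 57M30.

\nd {\it Keywords:} Morse-Smale diffeomorphism, energy function, heteroclinic curve, Heegaard splitting.

\section*{Introduction}

Let $f$ be a Morse-Smale diffeomorphism of a closed connected orientable manifold $M$. An {\it energy function} for $f$ is a Morse function $\vp:M\to\R$ whose critical points are exactly the periodic points, which is constant on each periodic orbit, and which satisfies $\vp(f(x))<\vp(x)$ at every other point. For gradient-like flows such functions go back to S.~Smale \cite{Sm}. D.~Pixton \cite{Pi} showed that they always exist for Morse-Smale diffeomorphisms of surfaces, and that a wild separatrix can prevent their existence on $\mathbb S^3$.

Since then, conditions for existence in dimension 3 have been sought in the embedding of the invariant manifolds. V.~Grines, F.~Laudenbach and O.~Pochinka \cite{GLP1} treated self-indexing energy functions. They found a necessary condition, the almost tame embedding of the one-dimensional separatrices. They proved it sufficient when the complement of the one-dimensional attractor and repeller is a product. They also gave a criterion which involves the map itself: it asks for a one-parameter family of handlebodies, each sent by $f$ into its own interior. In \cite{GLP2} they extended the necessary condition and the sufficient condition to dynamically ordered energy functions, and showed that the two agree for diffeomorphisms of $\mathbb S^3$ without heteroclinic curves. Regular homeomorphisms of $\mathbb S^3$ are studied in \cite{BGP}.

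The present paper deals with the situation where the product hypothesis is dropped. We first replace it by a hypothesis on heteroclinic curves. Then we describe what happens with no hypothesis. The embedding of the invariant manifolds decides whether all large iterates of $f$ have a self-indexing energy function. It does not decide this for $f$ itself, and the set of exceptional iterates can be any finite set which contains the divisors of its elements.

\section{Formulation of the results}

From now on $\dim M=3$. An energy function $\vp$ is {\it self-indexing} if, for each periodic point $p$, we have $\vp(p)=\dim W^u(p)$ and the restrictions of $\vp$ to $W^s(p)$ and $W^u(p)$ are non-degenerate at $p$. We call $\dim W^u(p)$ the {\it index} of $p$. The diffeomorphism $f$ is {\it gradient-like} if no one-dimensional separatrix meets an invariant manifold of another saddle.

Let $f$ be gradient-like. We keep the notation of \cite{GLP1}. The sets of periodic points of index $0,1,2,3$ are $\Omega^+,\Sigma^+,\Sigma^-,\Omega^-$ respectively. The graphs
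$$\cA(f)=\Omega^+\cup W^u(\Sigma^+),\qquad \cR(f)=\Omega^-\cup W^s(\Sigma^-)$$
are connected. The first is an attractor with basin $M\setminus\cR(f)$, the second is a repeller, and both have first Betti number
$$g(f)=|\Sigma^+|-|\Omega^+|+1=|\Sigma^-|-|\Omega^-|+1.$$
For a sink $\om$, let $L(\om)$ be the union of the one-dimensional separatrices which tend to $\om$. It is {\it almost tamely embedded} if some smooth ball around $\om$ in $W^s(\om)$ has a boundary which meets each of these separatrices in exactly one point. The same words are used for sources. Set $V(f)=M\setminus(\cA(f)\cup\cR(f))$.

Theorem 2 of \cite{GLP1} says that a Morse-Smale diffeomorphism with a self-indexing energy function is gradient-like, with almost tamely embedded separatrices at all sinks and sources. Theorem 3 of \cite{GLP1} gives the converse when $V(f)$ is the product of $\R$ and a closed surface of genus $g(f)$.

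We call $W^s(\si)\setminus\si$, $\si\in\Sigma^+$, a {\it stable cylinder} and $W^u(\si)\setminus\si$, $\si\in\Sigma^-$, an {\it unstable cylinder}. Each cylinder is closed in $V(f)$ and goes {\it down} from $\cR(f)$ to $\cA(f)$. The components of the intersections of stable and unstable cylinders are the {\it heteroclinic curves}.

\begin{defi}
The closed heteroclinic curves of $f$ are ordered if each of them is non-contractible in the two cylinders which contain it, and if one can assign an integer $\nu_0(\gamma)$ to each of them so that $\nu_0(f(\gamma))=\nu_0(\gamma)+1$ and $\nu_0$ does not decrease as one goes down any cylinder.
\end{defi}

A sink or a source is {\it pendant} if it is a vertex of degree one of $\cA(f)$ or $\cR(f)$. {\it Its cylinder} is then the cylinder of the adjacent saddle.

\begin{theo}\label{ordered}
Let $f$ be a gradient-like diffeomorphism of $M$ such that:

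1) the closed heteroclinic curves, if any, are ordered;

2) the cylinder of each pendant source contains a heteroclinic curve, and the cylinder of each pendant sink contains no closed one.

\nd Then $f$ has a self-indexing energy function if and only if $L(\om)$ is almost tamely embedded for every sink $\om$.
\end{theo}

Nothing is assumed here about the topology of $V(f)$, and the almost tame embedding at the sources is part of the conclusion. A unique source has even degree, so it is not pendant. Applying the theorem to $f$ or to $f^{-1}$ gives the following statement.

\begin{coro}
A gradient-like diffeomorphism with no closed heteroclinic curve, and with only one source or only one sink, has a self-indexing energy function if and only if its one-dimensional separatrices are almost tamely embedded.
\end{coro}

We turn to arbitrary heteroclinic intersections.

\begin{defi}
A wall is a smooth closed connected surface $S\subset V(f)$ of genus $g(f)$ which separates $\cA(f)$ from $\cR(f)$. Its lower side is the compact domain bounded by $S$ which contains $\cA(f)$. A wall is $s$-tight (resp. $u$-tight) if it meets each stable (resp. unstable) cylinder transversally in one circle.

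A tight band is an embedded product of a surface and $[0,1]$ whose slices $S_t$ are walls, such that $S_0$ lies on the lower side of $S_1$, $S_0$ is $s$-tight and $S_1$ is $u$-tight.
\end{defi}

This definition uses only the invariant manifolds, as subsets of $M$. Let $\cE(f)$ be the set of $j\in\N=\{1,2,\dots\}$ such that $f^j$ has a self-indexing energy function. Such a function for $f^j$ also serves for the powers of $f^j$, so $\cE(f)$ contains all multiples of its elements.

\begin{theo}\label{static}
For a Morse-Smale diffeomorphism $f$ of $M$ the following conditions are equivalent:

1) $\cE(f)$ is not empty;

2) $\N\setminus\cE(f)$ is finite;

3) $f$ is gradient-like and has a tight band.
\end{theo}

Theorem \ref{static} follows quickly from the criterion of \cite{GLP1}. Our main result is that $\cE(f)$ obeys no other restriction.

\begin{theo}\label{real}
Let $M$ be any closed connected orientable 3-manifold. Let $\cE\subset\N$ have finite complement and contain all multiples of its elements. Then there is a gradient-like diffeomorphism $f$ of $M$, with one sink and one source, such that:

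1) for $j\in\cE$, the diffeomorphism $f^j$ has a self-indexing energy function;

2) for $j\notin\cE$, the diffeomorphism $f^j$ has no energy function, self-indexing or not.
\end{theo}

For $M=\mathbb S^3$ and $\cE=\N\setminus\{1\}$ the construction gives the following example.

\begin{coro}\label{square}
There is a gradient-like diffeomorphism $f$ of $\mathbb S^3$ whose non-wandering set consists of six fixed points, which has no energy function, and whose iterates $f^2,f^3,\dots$ all have self-indexing energy functions.
\end{coro}

Here $f$ and $f^2$ have the same periodic orbits and the same stable and unstable manifolds. Therefore {\it no condition on the embedding of these manifolds is necessary and sufficient for the existence of an energy function, or of a self-indexing one}. In particular, the passage to an iterate in theorem \ref{static} cannot be avoided, and hypothesis 1) of theorem \ref{ordered} cannot be removed. We do not claim that the hypotheses of theorem \ref{ordered} are the weakest possible.

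\section{Tight bands and energy functions of iterates}

In this section $f$ is gradient-like. A wall $S$ with lower side $P$ is {\it $f$-compressed} if $f(P)\subset int\,P$. This holds as soon as $f(S)\cap S=\emptyset$. Indeed, $P$ and $f(P)$ are then nested, and $P\subset f(P)$ is impossible because $P$ is attracted by $\cA(f)$.

\begin{lemm}\label{caps}
Let $S$ be an $s$-tight wall. Then its lower side $P$ is a handlebody. Cutting $P$ along the discs $P\cap W^s(\si)$, $\si\in\Sigma^+$, leaves one ball in the basin of each sink $\om$, and the boundary $S_\om$ of this ball crosses each separatrix of $L(\om)$ once.
\end{lemm}

\begin{demo}
Remove from $P$ thin product neighborhoods of these discs. What remains lies in the basins of the sinks. Its boundary consists of a part of $S$ and of discs, which we call {\it caps}. There is one cap for each unstable one-dimensional separatrix, and it crosses this separatrix once.

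If $\Sigma^+=\emptyset$, then $S$ is a sphere. Otherwise each boundary component contains a cap, since $S$ is connected. A component lying in $W^s(\om)\cong\R^3$ is thus crossed exactly once by some separatrix. So it surrounds $\om$ and meets all the separatrices of $L(\om)$. Hence there is exactly one component in each basin. The total Euler characteristic is $2-2g(f)+2|\Sigma^+|=2|\Omega^+|$, so all the components are spheres. By Alexander's theorem they bound balls.
\end{demo}

We use two results of \cite{GLP1}, stated in our terminology.

\begin{prop}[\cite{GLP1}, section 4.2]\label{nice}
If $L(\om)$ is almost tamely embedded for every sink $\om$, then there is an $f$-compressed $s$-tight wall.
\end{prop}

This wall is the boundary of the nice neighborhood of $\cA(f)$ built there. The construction does not involve the sources.

\begin{prop}[\cite{GLP1}, theorem 4]\label{crit}
A gradient-like diffeomorphism $f$ has a self-indexing energy function if and only if it has a tight band all of whose slices are $f$-compressed.
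\end{prop}

In \cite{GLP1} the two sides of the band are required to be handlebodies. This is automatic by lemma \ref{caps}, applied to $f$ and $f^{-1}$. Given a self-indexing energy function $\vp$, the band is $\vp^{-1}([1+\ep,2-\ep])$ with $\ep$ small.

\medskip
\nd{\bf Proof of theorem \ref{static}:}
All iterates of $f$ have the same invariant manifolds. So 1) implies 3), by theorem 2 of \cite{GLP1} and proposition \ref{crit}. Assume 3), and let $P_t$ be the lower side of the slice $S_t$. The compact set $P_1$ lies in the basin of $\cA(f)$, so $f^j(P_1)\subset int\,P_0$ for all large $j$. Every slice is then $f^j$-compressed, and proposition \ref{crit} gives 2). Finally, 2) implies 1). \hfill$\diamond$

\section{Construction of a self-indexing energy function when the heteroclinic curves are ordered}

We prove theorem \ref{ordered}. Necessity is theorem 2 of \cite{GLP1}. For sufficiency we shall find an $f$-compressed wall which is both $s$-tight and $u$-tight. A thin collar of such a wall satisfies proposition \ref{crit}.

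If $\Sigma^+=\emptyset$, then $\cR(f)$ is a tree and there are no heteroclinic curves. By hypothesis 2) there are no saddles at all, and proposition \ref{nice} suffices. So we assume $\Sigma^+\neq\emptyset$. Then no $L(\om)$ is empty.

\subsection{Auxiliary lemmas}

The components of $V(f)$ minus the stable cylinders are the sets $X_\om=W^s(\om)\setminus(\om\cup L(\om))$. A closed connected surface in $X_\om$ bounds a compact domain of $X_\om$, since $\om\cup L(\om)$ is connected and unbounded in $W^s(\om)\cong\R^3$.

Two separatrices of $L(\om)$ form, with $\om$, a proper line in $W^s(\om)$. We say that a loop in $X_\om$ {\it divides} them if its linking number with this line is odd. Let $S$ be an $s$-tight wall. A circle in $S\cap X_\om$ divides two separatrices exactly when it separates their caps on the sphere $S_\om$. (The caps can be taken as close to the stable manifolds as we wish.) This gives two facts.

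\begin{itemize}
\item[(i)] A circle in $S\cap X_\om$ which divides no pair bounds a disc in $S\cap X_\om$.
\item[(ii)] Two disjoint circles in $S\cap X_\om$ which are homotopic in $X_\om$ and divide some pair bound an annulus in $S\cap X_\om$.
\end{itemize}

\begin{lemm}\label{divide}
Assume the hypotheses of theorem \ref{ordered}, and let an $s$-tight wall exist. Let $\gamma$ be a non-contractible circle in an unstable cylinder $C$ which meets no heteroclinic curve. Then $\gamma$ lies in some $X_\om$ and divides some pair of separatrices.
\end{lemm}

\begin{demo}
The first claim is clear. A non-closed heteroclinic curve is invariant under a power of $f$, so it joins the two ends of each cylinder which contains it. Hence $C$ contains no such curve.

Suppose that $C$ contains closed heteroclinic curves. Slide $\gamma$ along $C$ towards the nearest one. This curve is non-contractible in its stable cylinder, so $\gamma$ is homotopic in $X_\om$ to the boundary of a cap. By hypothesis 2) the sink $\om$ is not pendant, and $\gamma$ divides a pair.

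Suppose now that $C$ contains no heteroclinic curve and that $\gamma$ divides no pair. Then $C\subset X_\om$, and $C\cup\om$ is a proper topological plane which separates $W^s(\om)$. Take an $s$-tight wall $S$ transversal to $C$. By (i), each circle of $S\cap C$ bounds a disc in $S_\om$ which contains no cap. So all of $L(\om)$ lies on one side of the plane. Let $W$ be the other side.

The frontier of $W$ in $V(f)$ is $C$. Otherwise it would contain a point of a stable cylinder. A thin one-sided collar of a large disc in the corresponding stable manifold would then lie in $W$, and such a collar meets a separatrix.

It follows that any unstable cylinder which meets $W$ lies in $W$, contains no heteroclinic curve, and has a side contained in $W$. Changing $C$, we may assume that $W$ meets no unstable cylinder. Then $W$ is a component of $V(f)$ minus the unstable cylinders, that is, $W=W^u(\al)\setminus(\al\cup L(\al))$ for some source $\al$. The separatrices of $L(\al)$ correspond to the sides of unstable cylinders adjacent to $W$, and there is only one such side. So $\al$ is pendant and its cylinder is $C$. This contradicts hypothesis 2).
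\end{demo}

For an $f$-compressed wall $S$ with lower side $P$, set $\nu(x)=\max\{n\mid x\in f^n(P)\}$, $x\in V(f)$. We call $S$ {\it admissible} if, moreover:
\begin{itemize}
\item it is $s$-tight and transversal to the unstable cylinders;
\item it meets each non-closed heteroclinic curve transversally in one point;
\item it misses the closed heteroclinic curves, and $\nu=\nu_0$ on them.
\end{itemize}

\begin{lemm}
If the closed heteroclinic curves are ordered and every $L(\om)$ is almost tamely embedded, then there is an admissible wall.
\end{lemm}

\begin{demo}
Start with the wall $S$ of proposition \ref{nice}. Let $C$ be a stable cylinder of period $m$. The circles $s_n=C\cap f^n(S)$ go down $C$ in order, and $s_{n+m}=f^m(s_n)$. An isotopy of $C$ which commutes with $f^m$ extends to an isotopy of $V(f)$ which commutes with $f$ and is supported near the orbit of $C$. Such an isotopy keeps $S$ compressed and $s$-tight. So we may work in the closed surface $C/f^m$.

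The cylinder $C$ cannot contain heteroclinic curves of both kinds. If it contains non-closed ones, remove the innermost bigons which they form with the circles $s_n$. Afterwards each of them meets each $s_n$ once.

If it contains closed ones, choose disjoint non-contractible circles $s'_n$ going down $C$ in order, with $s'_{n+m}=f^m(s'_n)$, such that the curves with $\nu_0=n$ lie between $s'_n$ and $s'_{n+1}$. This is possible because $\nu_0$ is monotone along $C$. Removing bigons makes the families $(s_n)$ and $(s'_n)$ disjoint. Sliding across annuli then moves each $s_n$ to $s'_n$.

A last small isotopy gives transversality to the unstable cylinders.
\end{demo}

\subsection{Proof of theorem \ref{ordered}}

Choose an admissible wall $S$ which meets the unstable cylinders in the least number of circles. Let $C$ be an unstable cylinder. We show that $S\cap C$ is one circle.

Suppose that some circle of $S\cap C$ is contractible in $C$. It crosses each non-closed heteroclinic curve an even number of times, hence not at all. So the disc which it bounds misses all heteroclinic curves. Passing to an innermost circle and applying a power of $f$, we get a disc $d$ in an unstable cylinder such that $d$ lies in some $X_\om$, $\partial d\subset S$, and the interior of $d$ misses all the walls $f^n(S)$. The images of $d$ under the powers of $f$ are pairwise disjoint.

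By (i), surgery of $S$ along $d$ produces a sphere in $X_\om$ and a surface $S'$ of genus $g(f)$. The sphere bounds in $V(f)$, so $S'$ is homologous to $S$ in $V(f)$ and is a wall. It is disjoint from $f(S')$, and it agrees with $S$ near the stable cylinders. Hence it is admissible. It has fewer intersection circles, which is a contradiction.

Thus all the circles are non-contractible. If $C$ contains a non-closed heteroclinic curve, each circle meets this curve, and there is only one circle.

In the remaining case suppose that $S\cap C$ has several circles. Then $\nu$ is not monotone along $C$. But it is monotone on the heteroclinic curves of $C$, and it tends to $-\infty$ at the upper end and to $+\infty$ at the lower end. So there are two consecutive circles of $C\cap\bigcup_n f^n(S)$, with no heteroclinic curve between them, at which $\nu$ jumps in opposite directions. They lie on the same wall. Applying a power of $f$, we assume that this wall is $S$. Let $b$ be the annulus of the cylinder between them.

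By lemma \ref{divide} and (ii), $b$ lies in some $X_\om$ and $\partial b$ bounds an annulus $b'\subset S\cap X_\om$. Remove from $S$ a thin neighborhood of $\partial b$ and glue in two parallel copies of $b$. The result consists of a surface $S'$, which is $S$ with a neighborhood of $b'$ replaced by another annulus, and possibly of a torus in $X_\om$. As before, $S'$ is an admissible wall with fewer intersection circles. This contradiction shows that $S$ is $u$-tight. \hfill$\diamond$

\section{Examples with a prescribed set of iterates}

This section proves theorem \ref{real}. Set $K=\N\setminus\cE$ and $\de=1/10$.

We first insert knot exteriors into a gradient flow, so that $V(f)$ is no longer a product. This is in the spirit of the string link example in section 5 of \cite{GLP1}; see \cite{BP} for the topology of the orbit spaces of gradient-like diffeomorphisms. We then create heteroclinic curves by the usual device of composing with a diffeomorphism supported in a wandering set. The obstruction to an energy function will be a linking number in a universal cover. To exploit it we use two classical tools, the tree dual to a separating surface \cite{Se} and the cup product argument of Lusternik and Schnirelmann.

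\subsection{A symmetric flow and its knotted version}

Take a Heegaard diagram of $M$ in which every curve of the first family meets every curve of the second. For $\mathbb S^3$ we take the diagram of genus zero. It comes from a Morse-Smale gradient flow with one sink $\om$ and one source $\al$.

Choose disjoint discs $D_k$, $k\in K$, in the Heegaard surface, away from the curves. The orbits through $D_k$ form a tube $D_k\times\R$ going from $\al$ to $\om$. Let $\rho_k$ be a twist of $D_k$ which is the identity near $\partial D_k$ and the rotation by $2\pi/k$ on a smaller disc; take $\rho_1=id$. In the smaller disc choose $k$ disjoint {\it small discs}, permuted cyclically by $\rho_k$. Over each small disc create two cancelling pairs of saddles of indices 1 and 2, lying over two disjoint subdiscs. Do this symmetrically with respect to the rotation.

Let $\Phi_s$ be the new flow. It commutes with the homeomorphism $\bar\rho$ of $M$ which equals $\rho_k\times id$ on the tubes and the identity elsewhere. Set $f_1=\bar\rho\circ\Phi_1$. This map is smooth away from $\al$ and $\om$. Let $H$ be a $\bar\rho$-invariant Heegaard surface of the new flow and $\rho=\bar\rho|_H$. The orbits through $H$ form a product $H\times\R$, in which the cylinders are vertical and
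$$f_1(x,t)=(\rho(x),t-1).$$

Each small disc has become a subsurface of $H$ of genus two with one boundary circle. We shrink these subsurfaces slightly and call them {\it blocks}. Four saddles belong to each block $B$, two of each index. Their cylinders lie over curves in $int\,B$, and no other cylinder meets $B\times\R$. For each $k\in K$ fix a block $B_k$ coming from $D_k$. The blocks are the surfaces $\rho^i(B_k)$, $0\leq i<k$. They are pairwise disjoint, and $\rho^k=id$ near $B_k$.

Let $J_k\subset int\,B_k$ be a thin annulus along the boundary of one of the two subdiscs. It separates the two handles of $B_k$, and the orbits through it have not been modified. Set
$$U_k=J_k\times[k/2-\de,\,k/2+\de].$$
Replace this solid torus by the exterior of a trefoil knot. Glue the meridian of the knot to a horizontal circle, and the longitude of the knot to the meridian of $U_k$. Make the same replacement in all the solid tori $f_1^n(U_k)$, $n\in\Z$, $k\in K$. Then $f_1$ induces a homeomorphism $f_0$ of the new space $M'$.

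Each knot exterior maps onto the solid torus which it replaces, by a map which is the identity on the boundary and an isomorphism in homology. We refer to these maps as {\it collapsing}.

\begin{lemm}
The space $M'$ can be identified with $M$ so that $f_0$ is a gradient-like diffeomorphism. The manifold $V(f_0)$ is $H\times\R$ with the above replacements, and the cylinders of $f_0$ are the vertical ones.
\end{lemm}

\begin{demo}
The flow identifies $W^s(\om)\setminus\om$ with $\mathbb S^2\times\R$. There $f_1$ is the product of a unit translation and of the twists $\rho_k$ of discs $D_k\subset\mathbb S^2$. These twists are isotopic to the identity, so $f_1$ is smoothly conjugate to a homothety of $\R^3\setminus 0$.

In these coordinates $U_k$ is a slab of thickness $2\de$ over an annulus in a small disc. Enlarge it to a slab $Q_k$ of thickness less than 1 over the whole small disc. The balls $f_1^n(Q_k)$ are pairwise disjoint. The solid torus $U_k$ is unknotted in $Q_k$, and its horizontal circles bound discs in its complement. So the replacement turns $Q_k$ into a ball again.

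Choose a diffeomorphism from this ball to $Q_k$ which is the identity near the boundary, and repeat it along the orbit. This conjugates $f_0$ to $f_1$, hence to a homothety, on the punctured basin of $\om$. We use the conjugacy as a chart at $\om$. We do the same at $\al$.

The above diffeomorphisms undo the replacements with $n\geq0$. Their analogues for $\al$ then undo those with $n<0$. So $M'$ is homeomorphic to $M$, and therefore diffeomorphic to it \cite{Mu}. Finally, all replacements take place in $W^u(\al)\cap W^s(\om)$. They create no recurrence, and they change neither the invariant manifolds of the saddles nor their intersections.
\end{demo}

For a block $B$, we denote by $X_B$ the part of $V(f_0)$ obtained from $B\times\R$.

\subsection{Creation of heteroclinic curves}

Fix $k\in K$ and write $B,J,U$ for $B_k,J_k,U_k$. The map $f_0^k$ acts on $X_B$ by $t\mapsto t-k$.

Choose a point $z\in int\,B\setminus J$ and a small disc $\Delta$ around it. Choose a tree $\Theta\subset int\,B$ which contains $z$, meets $J$ in a single arc crossing $J$, and has a marked point on each of the four curves lying under the cylinders of $B$. The set $\Theta\times\R$ meets $U$ in a meridian disc. Consider the graph made of the following parts:
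\begin{itemize}
\item the tree $\Theta'=\Theta\times\{k/2+2\de\}$;
\item a rectangular loop $y$ in $\Theta\times[k/2-2\de,k/2+2\de]$ around the meridian disc, whose upper side lies in $\Theta'$ and is directed towards $z$;
\item two circles $u,v$ such that $u\cup f_0^k(v)$ is a Hopf link in a small ball $\beta\subset\Delta\times(-\de,\de)$;
\item two arcs in $\Delta\times(-\de,k+\de)$ joining $u$ and $v$ to the point of $\Theta'$ over $z$.
\end{itemize}
In general position this graph is embedded and disjoint from its image under $f_0^k$. Let $Z_k$ be a thin regular neighborhood of it. Then
\begin{equation}\label{height}
Z_k\subset int\,B\times(-\de,k+\de),
\end{equation}
and the sets $f_0^n(Z_k)$, $n\in\Z$, $k\in K$, are pairwise disjoint. We use a contractible neighborhood $O\subset Z_k$ of $\Theta'$ as a base point. The group $\pi_1(Z_k)$ is free on $y,u,v$. Set
$$a=yuy^{-1},\qquad b=y^{-1}vy,\qquad \mathcal W=\{1,\ y,\ y^{-1},\ a,\ b,\ aba^{-1}b^{-1}\}.$$

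In each cylinder of $B$ take a small disc, contained in $O$, around the marked point of $\Theta'$. For each pair formed by a stable and an unstable cylinder of $B$, and each $w\in\mathcal W$, choose an arc in $int\,Z_k$ from the first disc to the second which represents $w$. Take all these arcs embedded and disjoint.

Let $\zeta_k$ be the end of an isotopy, supported in $int\,Z_k$, which moves the origin of each arc along the arc to its endpoint. We arrange that the images of the stable cylinders are transversal to the unstable cylinders at these endpoints. After a small perturbation away from the endpoints, they are transversal everywhere.

Let $\zeta$ be the product of the $\zeta_k$, $k\in K$. Our diffeomorphism is
$$f=\zeta^{-1}\circ f_0.$$
To describe it, set $\zeta^{(n)}=f_0^n\zeta f_0^{-n}$ and
$$\mu^+=\prod_{n<0}(\zeta^{(n)})^{-1},\qquad \mu^-=\prod_{n\geq0}\zeta^{(n)},\qquad \la=\prod_{n\in\Z}\zeta^{(n)}.$$
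These are diffeomorphisms of $M\setminus\cR(f_0)$, $M\setminus\cA(f_0)$ and $V(f_0)$ respectively. We have $\mu^\pm f=f_0\mu^\pm$ and $\mu^-=\la\mu^+$, and $\la$ commutes with $f_0$. So $f$ has the same non-wandering set, attractor and repeller as $f_0$.

{\it We use $\mu^-$ as coordinates on $V(f)$.} In these coordinates $f$ acts as $f_0$, the unstable cylinders are vertical, and the stable cylinders are the images under $\la$ of the vertical ones. In particular $f$ is a gradient-like Morse-Smale diffeomorphism.

Joining the origins of the arcs inside the stable disc and applying $\zeta_k$, we obtain the following property.

\medskip
\nd{\bf (P)} {\it Let $C^+$ be a stable and $C^-$ an unstable cylinder of $f$, both belonging to $B_k$. There is a point $x\in O\cap C^+\cap C^-$ such that each $w\in\mathcal W$ is represented by a loop in $Z_k$, based at $x$, which consists of a path in $C^+$ followed by a path in $C^-$.}
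\medskip

Here $x$ is the endpoint of the arc representing $1$. It follows that, in every block, each saddle of index 2 is joined to each saddle of index 1 by an orbit of $f$.

\subsection{The iterates which have an energy function}\label{exist}

Let $j\in\cE$. Then $j$ divides no element of $K$. For $k\in K$ set
$$d=\gcd(j,k),\qquad r=k/d,\qquad m=j/d\geq2,\qquad \eta=\de/r.$$
Let $\chi:H\to[0,1]$ be smooth, equal to 1 on $B_k$ and supported in a small neighborhood of $B_k$. For $x$ in this neighborhood put
$$\tau(\rho^{\,l+ij}(x))=\chi(x)\,(-l-ij+i\eta),\qquad 0\leq l<d,\quad 0\leq i<r.$$
The numbers $l+ij$ run once through the residues modulo $k$. Doing this for all $k\in K$, and setting $\tau=0$ elsewhere, defines a smooth function on $H$.

At each point the difference $\tau\circ\rho^j-\tau$ is $0$, or $\chi\cdot(\eta-j)$, or $\chi\cdot(r-1)(j-\eta)$. Hence it is always greater than $-j$. So the graph $S_s$ of $\tau+s$ is disjoint from its image under $f_1^j$. We consider these graphs for $s\in[-2\de,2\de]$.

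For $0\leq l<d$, the $f_1^j$-orbit of $S_s$ meets $f_1^l(B_k\times\R)$ in the image under $f_1^l$ of the horizontal sheets
\begin{equation}\label{sheets}
B_k\times\{s+i\eta+nmk\},\qquad 0\leq i<r,\quad n\in\Z.
\end{equation}
Their heights lie in $[-2\de,3\de)$ modulo $k$. So the graphs miss the replaced solid tori, and they are $f^j$-compressed walls. Each of them meets every vertical cylinder transversally in one circle.

Every set $f_0^n(Z_k)$ is an $f_0^j$-translate of some $f_0^{\,l+kn'}(Z_k)$ with $0\leq l<d$. By (\ref{height}) and (\ref{sheets}), the latter set can meet the $f_0^j$-orbit of $S_{-2\de}$ only if $n'\equiv1\pmod m$. It can meet the orbit of $S_{2\de}$ only if $n'\equiv0\pmod m$. Since $m\geq2$, no set $f_0^n(Z_k)$ meets both orbits.

Let $\la'$ be equal to $\la$ on those sets $f_0^n(Z_k)$ which meet the orbit of $S_{-2\de}$, and to the identity elsewhere. It commutes with $f_0^j$, so the walls $\la'(S_s)$ are $f^j$-compressed. The lowest one, $\la'(S_{-2\de})=\la(S_{-2\de})$, is $s$-tight for $f$. The highest one, $\la'(S_{2\de})=S_{2\de}$, is $u$-tight. By proposition \ref{crit}, $f^j$ has a self-indexing energy function. This proves item 1) of theorem \ref{real}.

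\subsection{Level sets of an energy function}

To prove item 2), fix $k\in K$ and assume that $F=f^k$ has an energy function $\vp$. Write $B=B_k$, $X=X_B$ and $Z=Z_k$.

For a periodic point $p$ we have $\vp>\vp(p)$ on $W^s(p)\setminus p$ and $\vp<\vp(p)$ on $W^u(p)\setminus p$. The Morse index of $p$ is $\dim W^u(p)$ \cite{Pi}. Adding small constants to $\vp$ near the periodic orbits, we may assume that points of different indices have different values.

Let $c^+$ be the largest value of $\vp$ at a saddle of index 1 of $B$, and let $C^+$ be the cylinder of such a saddle. Let $c^-$ be the smallest value at a saddle of index 2 of $B$, with cylinder $C^-$. Then
$$\vp>c^+\ \hbox{ on }C^+,\qquad \vp<c^-\ \hbox{ on }C^-,$$
and $c^+<c^-$ by (P).

Let $Y$ be the complement in $M$ of the closures of the one-dimensional separatrices of the four saddles of $B$. It is a connected $F$-invariant open set, and it contains
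$$N=\{c^+<\vp<c^-\}.$$
Note that $N$ may contain saddles which do not belong to $B$. The set $X$ is closed in $Y$, with frontier $\partial X=\partial B\times\R$.

Let $\hat B$ be the closed surface of genus two obtained by capping off $B$. Set $\Lambda_0=\pi_1(\hat B)$, and let $\Lambda$ be the quotient of $\pi_1(X)$ by the normal closure of $\pi_1(\partial X)$. There are homomorphisms
$$\pi_1(Y)\stackrel{\kappa}{\longrightarrow}\Lambda\stackrel{\theta}{\longrightarrow}\Lambda_0.$$
The first is obtained by mapping $Y\setminus X$ into a cone on $\partial X$. The second is obtained by collapsing and projecting.

The group $\Lambda$ is the fundamental group of $\hat B\times\R$ with the solid tori $f_1^{kn}(U)$ replaced by knot exteriors. Their boundary tori are incompressible on the inner side. They are also incompressible on the outer side. Indeed, the core of $J$ has infinite order in $\Lambda_0$, so a compressing disc would be bounded by a meridian of the solid torus. It would give a sphere in $\hat B\times\R$ which meets a closed curve once, whereas $\pi_2(\hat B)=0$. So the knot groups inject into $\Lambda$. As $y$ is a longitude of the trefoil, we obtain:
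\begin{equation}\label{y}
\hbox{each loop $F^n(y)$ has infinite order in $\Lambda$ and is trivial in $\Lambda_0$.}
\end{equation}

Let $c\in(c^+,c^-)$ be a regular value and $S_c=\vp^{-1}(c)$. Call a periodic point {\it low} if its value is less than $c$, and {\it high} otherwise. Let $V_c$ be the open set of points whose $F$-orbit goes from high points to low points. Then $S_c\cup X\subset V_c\subset Y$.

\begin{lemm}\label{level}
1) The surface $S_c$ is connected, and $\pi_1(S_c)\to\pi_1(V_c)$ is injective.

2) The homomorphism $\theta$ maps $\kappa(\pi_1(S_c))$ isomorphically onto $\Lambda_0$.
\end{lemm}

\begin{demo}
1) Two saddles which are joined by an orbit of the flow $\Phi$ are also joined by an orbit of $f$. So no orbit of $\Phi$ goes from a low point to a high point. By rearrangement of critical values (\cite{Mi}, section 4), some Morse function which decreases along $\Phi$ has a regular level $H_c$ with the low points below it and the high points above it. The orbits of $\Phi$ from high to low points form the product $H_c\times\R$, and they embed $B$ in $H_c$. Counting handles gives $\chi(H_c)=\chi(S_c)$.

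The surface $H_c$ is obtained from $H$ by surgery along the curves of the high saddles of index 1 and of the low saddles of index 2. In each block, and in the initial diagram, every saddle of index 1 has a smaller value than every saddle of index 2. So, in each of these parts of $H$, the surgery curves belong to only one of the two families. Hence $H_c$ is connected.

Let $V_c^0$ be the set of points which go from high to low points under $f_0^k$. It is $H_c\times\R$ with the solid tori replaced. Define a map $V_c\to V_c^0$ as follows. On $X_{B'}$ take $\mu^-$ if both saddles of index 1 of the block $B'$ are low, as is the case for $B$. Otherwise both saddles of index 2 of $B'$ are high, and we take $\mu^+$. Elsewhere take the identity.

In the first case all points of $X_{B'}$ have a low future, and $\mu^-$ respects their past. Moreover, the supports of the factors of $\mu^-$ in $X_{B'}$ accumulate only on the closures of the unstable one-dimensional separatrices of $B'$, which miss $V_c$. The second case is symmetric. So our map is a diffeomorphism.

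Compose it with collapsing and projecting. We get a homology equivalence $\theta_c:V_c\to H_c$ which sends $X$ to $B$ and $V_c\setminus X$ to $H_c\setminus B$. A vertical line in $\partial X$ goes from $\al$ to $\om$, so $\theta_c|_{S_c}$ has degree $\pm1$. Thus $S_c$ generates $H_2(V_c)$. As $S_c$ bounds in $M$, each of its components is null-homologous in $M$ and separates $M$. But $\{\vp\leq c\}$ and $\{\vp\geq c\}$ are connected, because $\vp$ has one local minimum and one local maximum. Hence $S_c$ is connected.

A map of degree $\pm1$ between closed surfaces of the same genus is onto on fundamental groups. It is then an isomorphism, since these groups are Hopfian. This proves 1).

2) Identify $S_c$ with $H_c$ by a homeomorphism homotopic to $\theta_c$, and let $H'=H_c\setminus int\,B$. On $\pi_1(S_c)$ the map $\theta\kappa$ is onto, and its kernel is normally generated by $\pi_1(H')$. So we must show that $\kappa$ kills $\pi_1(H')$. We may assume that $H'$ is not a disc. Then $\pi_1(\partial X)$ injects into $\pi_1(V_c)$.

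Make the inclusion $S_c\to V_c$ transversal to $\partial X$. A circle of the preimage of $\partial X$ which bounds a disc in $S_c$ is null-homotopic in $\partial X$. It can be removed by redefining the map on this disc, with no effect on fundamental groups. The remaining circles are homotopic to powers of $\partial B$, hence parallel to $\partial B$. After an isotopy $H'$ misses them, so it is mapped into $X$ or into $V_c\setminus X$. The first case is impossible, because $H_1(H')$ is not contained in $H_1(B)$. In the second case $\kappa$ kills $\pi_1(H')$.
\end{demo}

\begin{lemm}\label{slab}
The set $N$ is connected, and $\theta$ is injective on $\kappa(\pi_1(N))$.
\end{lemm}

\begin{demo}
Cut $N$ along regular levels into two product ends and cobordisms with at most one critical value each. The critical points in such a cobordism have the same index, 1 or 2. So its fundamental group is generated by one of its two boundary surfaces. The image in $\Lambda$ of the group of this surface contains the image of the group of the other one. Both images are mapped isomorphically onto $\Lambda_0$, so they are equal. By van Kampen's theorem, $\kappa(\pi_1(N))=\kappa(\pi_1(S_c))$.
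\end{demo}

\subsection{A function on the universal cover}

Let $\pi:\tilde Y\to Y$ be the universal cover. We still write $\vp$ for $\vp\circ\pi$. Consider the graph whose vertices are the components of the two open sets $\{\vp>c^+\}$ and $\{\vp<c^-\}$ of $\tilde Y$, and whose edges are the components of their intersection $\pi^{-1}(N)$. It is a tree, since $\tilde Y$ is simply connected. The deck group acts on it, and the stabilizers of the edges are the conjugates of the image of $\pi_1(N)$.

Fix a lift $\tilde O$ of $O$, and regard $y$ as a deck transformation. Let $\tilde Z$ be the component of $\pi^{-1}(Z)$ which contains $\tilde O$. Let $\tilde x\in\tilde O$ lie over the point $x$ given by (P), and let $\tilde C^\pm$ be the component of $\pi^{-1}(C^\pm)$ through $\tilde x$. Let $\tilde F$ be the lift of $F$ which preserves the lift of $\Delta\times\R$ through the point of $\tilde O$ over $(z,k/2+2\de)$. Then
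\begin{equation}\label{shift}
\tilde F(\tilde C^\pm)=y^{\ep^\pm}\tilde C^\pm\qquad\hbox{with }\ep^\pm\in\{0,1\}.
\end{equation}
Indeed, consider first a vertical cylinder. Its vertical segment from the marked point of $\Theta'$ to that of $F(\Theta')$ is closed up to a loop by paths in $\Theta'$, $F(\Theta')$ and $\{z\}\times\R$. This loop lies in $\Theta\times\R$. It is trivial if the marked point is on the same side of $J$ as $z$, and it goes once around the meridian disc of $U$ otherwise. The orientation of $y$ gives the sign in (\ref{shift}). For $C^+$ we use in addition that $\la|_X$ is isotopic to the identity through maps commuting with $F$, and that $x$ is the endpoint of the arc representing $1$.

Set $y_n=\tilde F^ny\tilde F^{-n}$. By (\ref{y}) and lemma \ref{slab},
\begin{equation}\label{edge}
\hbox{no non-trivial power of $y_n$ fixes an edge.}
\end{equation}
Let $q_n$ be the component of $\{\vp>c^+\}$ which contains $\tilde F^n(\tilde C^+)$. Let $p_n$ be the component of $\{\vp<c^-\}$ which contains $\tilde F^n(\tilde C^-)$.

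\begin{lemm}
There is an integer $n$ such that $y_n$ fixes $q_n$ and $y_{n+1}$ fixes $p_{n+1}$.
\end{lemm}

\begin{demo}
By (P) for $w=1,y,y^{-1}$, the surface $\tilde C^+$ meets $\tilde C^-$, $y\tilde C^-$ and $y^{-1}\tilde C^-$. So each of $q_n,y_nq_n$ is adjacent to each of $p_n,y_np_n$. A tree has no cycle of length four. Hence $y_n$ fixes $q_n$ or $p_n$, for every $n$.

As $n\to-\infty$, the sets $F^n(Z)$ approach the closures of the stable one-dimensional separatrices of $B$, where $\vp\geq c^-$. So for $n$ very negative the connected $y_n$-invariant set $\tilde F^n(\tilde Z)$ lies in $q_n$, and $y_n$ fixes $q_n$. In the same way, $y_n$ fixes $p_n$ for $n$ very large. The lemma follows.
\end{demo}

Replacing $\vp$ by the energy function $\vp\circ F^n$, we assume $n=0$. Set $q=q_0$ and $p=p_1$. Then $yq=q$ and $y_1p=p$. By (\ref{shift}) we have $q_1=q$ and $p=y^{\ep^-}p_0$. Let $e=p\cap q$ be the edge which joins $p$ and $q$. It contains $\tilde F(\tilde x)$.

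Removing $e$ divides the tree into two parts. Define a continuous function $h:\tilde Y\to[c^+,c^-]$ as follows: $h=\vp$ on $e$; $h=c^-$ at the other points of the vertices on the side of $q$; $h=c^+$ at the other points of the vertices on the side of $p$.

By (\ref{edge}), for $i<0$ the vertex $y^ip_0$ is a neighbor of $q$ different from $p$. For $i>0$ the vertex $y_1^iq$ is a neighbor of $p$ different from $q$. Since $\tilde Fy^i=y_1^i\tilde F$, we get
\begin{equation}\label{values}
\begin{array}{lll}
h>c^+\ \hbox{ on }\ y^i\tilde C^+, & h=c^-\ \hbox{ on }\ y^i\tilde C^- & (i<0),\\[1mm]
h=c^+\ \hbox{ on }\ \tilde F(y^i\tilde C^+),\quad & h<c^-\ \hbox{ on }\ \tilde F(y^i\tilde C^-)\quad & (i>0).
\end{array}
\end{equation}

Consider the lift $\Psi=\tilde F\circ y^2$ of $F$.

\begin{lemm}\label{cover}
Let $c\in(c^+,c^-)$. At every point of $\pi^{-1}(X)$ we have $h>c$ or $h\circ\Psi<c$.
\end{lemm}

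\begin{demo}
Suppose that $h=h\circ\Psi$ at a point of $e\cup\Psi^{-1}(e)$. Then this point and its image both lie in $e$, so $\vp=\vp\circ F$ at its projection, which is therefore periodic. The lifts of periodic points form a discrete set. Away from this set, $h-h\circ\Psi$ has a constant non-zero sign on each of the connected open sets $e$ and $\Psi^{-1}(e)$.

Both signs are positive. Indeed, the point $\tilde F(\tilde x)\in e$ lies on $y^{\ep^+}\tilde C^+$, so $h\circ\Psi=c^+$ there by (\ref{values}). The point $y^{-2}\tilde x\in\Psi^{-1}(e)$ lies on $y^{-2}\tilde C^-$, so $h=c^-$ there.

Thus the open set $\{h<h\circ\Psi\}$ misses $e\cup\Psi^{-1}(e)$. It therefore equals the closed set $\{h=c^+,\ h\circ\Psi=c^-\}$. As $\tilde Y$ is connected, this set is empty. So $h\leq c\leq h\circ\Psi$ forces $h=h\circ\Psi=c$. This can happen only over a periodic point, and $X$ contains none.
\end{demo}

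\subsection{End of the proof of theorem \ref{real}}

Let $G$ be a torus with one hole, with a base point on $\partial G$. Take two standard generating loops, still called $a$ and $b$, so that $\partial G$ represents $aba^{-1}b^{-1}$. Map $a$, $b$ and $\partial G$ to the corresponding loops given by (P), and extend this to a map $G\to Z$.

The loops $u$ and $v$ lie in $\Delta\times\R$. So our map is trivial on fundamental groups as a map to $X$. It lifts to $\iota:G\to\tilde Z$, with the base point going to $y^{-1}\tilde x$. Set
$$h_0=h\circ\iota,\qquad h_1=h\circ\Psi\circ\iota.$$
Each of the loops $a$, $b$, $\partial G$ consists of a first arc, sent by $\iota$ into $y^{-1}\tilde C^+$, and a second arc, sent into $y^{-1}\tilde C^-$. By (\ref{values}),
\begin{equation}\label{arcs}
\begin{array}{l}
h_0>c^+\ \hbox{ and }\ h_1=c^+\ \hbox{ on the first arcs},\\[1mm]
h_0=c^-\ \hbox{ and }\ h_1<c^-\ \hbox{ on the second arcs}.
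\end{array}
\end{equation}

The sets $\iota(G)$ and $\Psi\iota(G)$ are disjoint, because $Z\cap F(Z)=\emptyset$. Linking numbers are defined in the simply connected oriented manifold $\tilde Y$. Let $\tilde u,\tilde v$ be the lifts of $u,v$ attached to $\tilde O$. In $\tilde Z$ the cycles $\iota(a)$ and $\iota(b)$ are homologous to $\tilde u$ and $y^{-2}\tilde v$. So $\Psi\iota(b)$ is homologous in $\tilde F(\tilde Z)$ to $\tilde F(\tilde v)$, which forms a Hopf link with $\tilde u$.

The three other linking numbers between $\iota(a),\iota(b)$ and $\Psi\iota(a),\Psi\iota(b)$ vanish. Indeed, the circles concerned lie over two different balls among $F^{-1}(\beta)$, $\beta$, $F(\beta)$. Hence, if $a^*,b^*\in H^1(G;\R)$ is the basis dual to $a,b$, then
\begin{equation}\label{lk}
lk\bigl(\iota(\xi),\Psi\iota(\xi')\bigr)=\pm\,a^*(\xi)\,b^*(\xi')
\end{equation}
for all loops $\xi,\xi'$ in $G$.

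For $c\in(c^+,c^-)$ consider the open sets $G_c=\{h_0>c\}$ and $G'_c=\{h_1<c\}$. They cover $G$ by lemma \ref{cover}. Let $I$ be the set of $c$ such that $a^*$ is non-zero on some loop in $G_c$. Let $I'$ be the set of $c$ such that $b^*$ is non-zero on some loop in $G'_c$. Both sets are open. By (\ref{arcs}), the loop $a$ lies in $G_c$ for $c$ close to $c^+$, and the loop $b$ lies in $G'_c$ for $c$ close to $c^-$. So both sets are non-empty.

{\it The sets $I$ and $I'$ cover $(c^+,c^-)$.} Suppose that $c$ belongs to neither. Then $a^*$ and $b^*$ come from classes in $H^1(G,G_c)$ and $H^1(G,G'_c)$, whose cup product lies in $H^2(G,G_c\cup G'_c)=0$. By (\ref{arcs}), the second arc of $\partial G$ lies in $G_c$ and the first arc lies in $G'_c$. Restrict the two classes to $G$ relative to these arcs. Their product in $H^2(G,\partial G)$ is then the intersection product of $a^*$ and $b^*$, which is not zero. This is a contradiction.

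{\it The sets $I$ and $I'$ are disjoint.} Otherwise their intersection contains a regular value $c$. By (\ref{lk}), there are loops $\iota(\xi)\subset\{h>c\}$ and $\Psi\iota(\xi')\subset\{h<c\}$ with non-zero linking number. The first loop is null-homotopic in $\pi^{-1}(X)$, hence in $\pi^{-1}(V_c)$. The surface $h^{-1}(c)$ is a union of components of $\pi^{-1}(S_c)$. By lemma \ref{level}, each of these components is $\pi_1$-injective in $\pi^{-1}(V_c)$. Make a null-homotopy of $\iota(\xi)$ transversal to this surface, and replace the discs bounded by the outermost intersection circles by singular discs in the surface. We get a null-homotopy inside $\{h\geq c\}$. It misses $\Psi\iota(\xi')$, so the linking number is zero. This is again a contradiction.

Thus the interval $(c^+,c^-)$ is the disjoint union of two non-empty open sets, which is impossible. So $f^k$ has no energy function, and theorem \ref{real} is proved. \hfill$\diamond$

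\begin{rema}{\rm
Take $K=\{1\}$. There is one block, and for $M=\mathbb S^3$ the periodic points are $\al$, $\om$ and four fixed saddles. This gives corollary \ref{square}.

In this case $\tau=0$ in section \ref{exist}. So the tight band built there for $j=2$ is bounded by the walls $\la(H\times\{-2\de\})$ and $H\times\{2\de\}$, and both are $f$-compressed. Since $f$ has no energy function, the requirement on the intermediate slices in theorem 4 of \cite{GLP1} cannot be dropped, on any manifold.}
\end{rema}

\end{document}
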